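# Stable soliton complexes of arbitrary size and shape in two-dimensional Bose–Einstein condensates with helicoidal spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an attractive two-dimensional spinor condensate with periodic helicoidal spin-orbit coupling (SOC) supports linearly stable complexes of any number of solitons, at every SOC strength $\alpha>0$. The solitons may occupy any finite set of maxima, minima and saddle points of the modulation phase. Stability holds below a value of the chemical potential that is the same for all such sets. The solitons are pinned by the curvature of the gauge field, and the relative orientation of their spinors is set by parallel transport. We also prove that the edge of the linear spectrum is exactly $\alpha^2/2$ for all $\alpha$. Except possibly for a discrete set of $\alpha$, stable ground states exist at every norm below the Townes value, so that the model has no norm threshold.

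*Keywords:* solitons, matter waves, spin-orbit coupling, non-Abelian gauge fields, stability

## 1. Introduction

Laser-induced spin-orbit coupling (SOC) subjects a two-component Bose–Einstein condensate to a non-Abelian gauge field [1]. In two dimensions (2D) this field can stabilize self-trapped states, which cubic attraction alone leaves unstable to collapse [2]. Stabilization by uniform Rashba coupling was discovered in [3], and the existence and stability of the corresponding ground states were recently proved in [4]. The role of the field's curvature in localization was identified in [5].

Bound states of several solitons have been studied with localized SOC in one dimension [6], in Zeeman lattices [7], and near quasi-flat bands [8]. The closest work is that of Kartashov, Sherman, Malomed and Konotop [9], who found numerically that periodic helicoidal SOC binds 2D solitons without any external potential. They obtained stable solitons, dipoles and quadrupoles at the maxima of the modulation phase, and mentioned in-line multipoles. Their quadrupoles were stable only for SOC strengths $3\lesssim\alpha\lesssim4$. They also observed numerically that the band edge is $\alpha^2/2$, and reported a norm threshold for all their families.

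Analytical results on complexes concern other models. For the scalar equation with an Abelian magnetic field, Wang and Zhao [10] constructed a fixed number of peaks at critical points of the field strength. Their theorems concern existence only. Stability has been analysed for one-dimensional periodic media [11] and for weakly coupled discrete lattices [12, 13].

Here we prove that the model of [9] has linearly stable complexes of every size and shape on a lattice of pinning sites, for every $\alpha>0$. One condition on the chemical potential covers all patterns. There are two difficulties. A narrow 2D soliton is only marginally stable, and each soliton has three internal angles whose interaction may be frustrated or degenerate. We show that maximizing the exact interaction over these angles gives stability whether or not the maximum is degenerate.

Section 2 introduces the model and determines its band edge. Section 3 describes a continuous symmetry of stationary states. Fundamental solitons and complexes are treated in section 4, and section 5 concludes.

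## 2. The model and its linear spectrum

The spinor $\Psi=(\Psi_1,\Psi_2)^{\rm T}$ obeys [9]

$$
i\partial_t\Psi=H\Psi-|\Psi|^2\Psi,\qquad H=\tfrac12(\mathbf p-\mathbf A)^2,\qquad \mathbf p=-i\nabla, \tag{1}
$$

$$
A_x=-\alpha(\sigma_1\cos\theta+\sigma_3\sin\theta),\qquad A_y=\alpha(\sigma_1\sin\theta-\sigma_3\cos\theta),
$$

where $\theta=\frac\pi2(\cos\lambda_xx+\cos\lambda_yy)$. The parameters $\alpha,\lambda_x,\lambda_y>0$ are arbitrary. Stationary states are $\Psi=e^{-i\mu t}\psi$, with norm $U=\int|\psi|^2$.

The curvature of the gauge field is

$$
F=\partial_xA_y-\partial_yA_x-i[A_x,A_y]=-A_x\partial_x\theta-A_y\partial_y\theta-2\alpha^2\sigma_2 .
$$

The three matrices on the right anticommute, so $F^2=b\,\sigma_0$ with

$$
b=4\alpha^4+\frac{\pi^2\alpha^2}{4}\left(\lambda_x^2\sin^2\lambda_xx+\lambda_y^2\sin^2\lambda_yy\right). \tag{2}
$$

The minima of $b$ are nondegenerate and have $b=4\alpha^4$. They form the lattice

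$$
\Lambda=(\pi/\lambda_x)\mathbb Z\times(\pi/\lambda_y)\mathbb Z,
$$

which consists of all maxima, minima and saddles of $\theta$.

Since $A_x=-\alpha\sigma_1e^{-i\theta\sigma_2}$ and $A_y=-\alpha\sigma_3e^{-i\theta\sigma_2}$, the completion of the square known for uniform SOC [4] survives the modulation:

$$
H=\tfrac12Q^\dagger Q+\tfrac12\alpha^2,\qquad Q=\sigma_1p_x+\sigma_3p_y+\alpha e^{-i\theta\sigma_2}. \tag{3}
$$

Let $Q_{\mathbf k}$ be $Q$ with $\mathbf p$ replaced by $\mathbf p+\mathbf k$, acting on periodic spinors. Let $\Sigma$ be the closed set of $\mathbf k$ at which it has a zero mode, and let $\mathbf k_*=(\lambda_x,\lambda_y)/2$. We call $\alpha$ *exceptional* if $\Sigma$ contains $0$ or $\mathbf k_*$.

**Proposition 1.** *For every $\alpha$, the set $\Sigma$ meets every path from $0$ to $\mathbf k_*$. Hence the bottom of the spectrum of $H$ is exactly $\alpha^2/2$. The exceptional values of $\alpha$ have no finite accumulation point.*

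*Proof.* The shift $\tau$ by $(\pi/\lambda_x,\pi/\lambda_y)$ reverses the sign of $\theta$. On periodic spinors, $\tau^2=1$ and $\tau Q_{\mathbf k}\tau=Q_{\mathbf k}^\dagger$. Thus $M_{\mathbf k}=\tau Q_{\mathbf k}$ is self-adjoint.

Its spectrum is discrete and unbounded in both directions. Label it increasingly by continuous functions $m_n(\mathbf k,\alpha)$, $n\in\mathbb Z$. At $\alpha=0$ the eigenvalues are $\pm|\mathbf k+\mathbf G|$, with $\mathbf G$ in the reciprocal lattice. We fix the labels there by $m_1=-m_0=\min_{\mathbf G}|\mathbf k+\mathbf G|$.

We now use the exchange of Kramers partners, as in the theory of topological insulators [14]. Let $\mathcal T\psi=i\sigma_2\psi^*$. Then $\mathcal T$ commutes with $M_0$, and $e^{-2i\mathbf k_*\cdot\mathbf r}\mathcal T$ commutes with $M_{\mathbf k_*}$. Both are antiunitary with square $-1$, so all multiplicities at these two momenta are even.

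At either momentum, the indices $n$ with $m_n<m_{n+1}$ therefore share one parity. By continuity it does not depend on $\alpha$. Reading it off at $\alpha=0$ gives, for all $\alpha$,

$$
m_{2n}(0)=m_{2n+1}(0),\qquad m_{2n-1}(\mathbf k_*)=m_{2n}(\mathbf k_*).
$$

Along any path from $0$ to $\mathbf k_*$, the ranges of consecutive $m_n$ intersect. Together they cover the real line, including zero.

Finally, $Q_{\mathbf k_*}$ is invertible at $\alpha=0$. The operator $Q_0$ is invertible for small $\alpha\ne0$: its kernel at $\alpha=0$ consists of constants, and the cell average of $e^{-i\theta\sigma_2}$ is $J_0^2(\pi/2)\sigma_0\neq0$. The analytic Fredholm theorem gives the last claim. ∎

For non-exceptional $\alpha$, the minima of the lowest band thus separate the centre of the Brillouin zone from its corner. This accounts for the ring of minima seen in [9].

## 3. Symmetry of stationary states

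The operator $\mathcal T$ commutes with $H$ and with all SU(2) matrices, and $\psi^\dagger\mathcal T\psi=0$ at every point. Hence the real-linear maps

$$
q=c_1+c_2\mathcal T,\qquad c_{1,2}\in\mathbb C,\quad |c_1|^2+|c_2|^2=1, \tag{4}
$$

preserve the density and the energy, and take stationary states to stationary states. For uniform SOC, this degeneracy connects semivortices and mixed modes [3, 4].

The maps (4) form a compact group $\mathfrak G\cong{\rm SU}(2)$, which acts transitively on unit spinors. Its generators are $\iota_1=i$, $\iota_2=\mathcal T$ and $\iota_3=i\mathcal T$.

Below, vector spaces are real, $\langle u,v\rangle={\rm Re}\int u^\dagger v$, and $\|\cdot\|$ is the $L^2$ norm. The functions $u,\iota_1u,\iota_2u,\iota_3u$ are mutually orthogonal.

## 4. Soliton families and their stability: analytical results

Let $R$ be the Townes profile, the positive radial decaying solution of $-\Delta R+R=R^3$. Put

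$$
U_T=\tfrac12\|R\|^2\approx5.85,\qquad I=\int|z|^2R^2\,d^2z,\qquad \epsilon=(2|\mu|)^{-1/2}.
$$

**Theorem.** *There is $\mu_*<0$, depending only on $\alpha,\lambda_x,\lambda_y$, with the following property. For every $\mu<\mu_*$, every $N\ge1$ and all distinct $\mathbf r_1,\dots,\mathbf r_N\in\Lambda$, equation (1) has an exponentially localized stationary state*

$$
\psi=\sqrt{|\mu|}\left[\sum_{j=1}^NR\!\left(\frac{\mathbf r-\mathbf r_j}{\epsilon}\right)s_j+O(\epsilon)\right],\qquad
\frac UN=U_T-\frac{I\alpha^4}{8\mu^2}+O(|\mu|^{-3}), \tag{5}
$$

*with unit spinors $s_j$ and errors uniform in $\mathbf r$ and in the pattern. This state is linearly stable. Its Bogoliubov spectrum is real, and every $H^1$ solution of the linearized equation stays bounded, apart from an at most linear drift along zero modes.*

Such a drift occurs even for one soliton, because a change of $\mu$ produces a growing phase. We first consider ground states. The theorem is then proved in sections 4.2–4.4, and section 4.5 describes the spinors $s_j$.

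### 4.1. Ground states of arbitrarily small norm

By (3), the conserved energy measured from the band edge is

$$
\mathcal E(\psi)=\tfrac12\|Q\psi\|^2-\tfrac12\int|\psi|^4 .
$$

**Proposition 2.** *If $\alpha$ is not exceptional, $\mathcal E$ has a minimizer at every norm $0<U<U_T$. It is a soliton with $\mu<\alpha^2/2$, and the set of minimizers is orbitally stable in $H^1$.*

*Proof.* The inequality $\int|\psi|^4\le(U/U_T)\|\nabla\psi\|^2$ [15] shows that the infimum $\mathcal E_0$ is finite and that minimizing sequences are bounded in $H^1$. The main point is that $\mathcal E_0<0$.

There are uncountably many paths from $0$ to $\mathbf k_*$ that meet only at their ends. By proposition 1, $\Sigma$ is uncountable and has a non-isolated point $\mathbf k_0$. Choose $\mathbf k_n\to\mathbf k_0$ in $\Sigma$ such that the directions of $\mathbf k_n-\mathbf k_0$ converge to a unit vector $\mathbf t$ and the normalized zero modes converge to $\chi$. Then $Q_{\mathbf k_0}\chi=0$. Divide the zero-mode equations by $|\mathbf k_n-\mathbf k_0|$. Since $Q_{\mathbf k_0}$ has closed range, there is a smooth periodic $\chi_1$ with

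$$
Q_{\mathbf k_0}\chi_1=-(t_x\sigma_1+t_y\sigma_3)\chi .
$$

In coordinates along and across $\mathbf t$, take an anisotropic packet of Knapp type,

$$
\psi_h=e^{i\mathbf k_0\cdot\mathbf r}\left(f\chi-i\chi_1\partial_\parallel f\right),\qquad f=\exp(-h^2r_\parallel^2-h^4r_\perp^2).
$$

The terms proportional to $\partial_\parallel f$ cancel in $Q\psi_h$, so $\|Q\psi_h\|\le Ch^2\|\psi_h\|$. Both $\|\psi_h\|^2$ and $\int|\psi_h|^4$ are of exact order $h^{-3}$. Normalizing the packet gives

$$
\mathcal E_0\le CUh^4-cU^2h^3<0\quad\text{for small }h .
$$

The rest is concentration-compactness [16]. Rescaling the amplitude shows that $\mathcal E\ge\vartheta^2\mathcal E_0$ at norm $\vartheta U$, for $0\le\vartheta\le1$. Along a minimizing sequence, $\int|\psi|^4$ stays away from zero. After translations by periods, a subsequence therefore has a weak limit of norm $\vartheta U>0$.

The Brezis–Lieb splitting of the energy gives $\mathcal E_0\ge[\vartheta^2+(1-\vartheta)^2]\mathcal E_0$, which forces $\vartheta=1$. The subsequence converges in $L^2$ and $L^4$, and hence in $H^1$, to a minimizer. For it, $(\mu-\alpha^2/2)U<\mathcal E_0<0$. This compactness and the conservation of $U$ and $\mathcal E$ imply orbital stability [17]. ∎

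For these $\alpha$, a threshold such as that found in [9] is a property of a particular branch and does not restrict the ground states.

### 4.2. Narrow solitons pinned by the curvature

Set $z=\mathbf r/\epsilon$, $t'=|\mu|t$ and $\Psi=\sqrt{|\mu|}\,e^{-i\mu t}u$. Equation (1) becomes

$$
i\partial_{t'}u=Ku-\mathcal N(u),\qquad K=\big(-i\nabla-\epsilon\mathbf A(\epsilon z)\big)^2+1,\qquad \mathcal N(u)=|u|^2u,
$$

with $U=\frac12\|u\|^2$. We introduce an auxiliary frequency $\omega$ near 1 and the action

$$
S_\omega(u)=\tfrac12\langle u,(K+\omega-1)u\rangle-\tfrac14\int|u|^4 .
$$

Stationary states are critical points of $S=S_1$. Their perturbations obey

$$
\partial_{t'}v=-iLv,\qquad L=K-\mathcal N'(u),\qquad \mathcal N'(u)v=|u|^2v+2\,{\rm Re}(u^\dagger v)\,u. \tag{6}
$$

Throughout sections 4.2–4.4, $\epsilon$ is small, and the constants $c,C>0$ depend only on $\alpha,\lambda_x,\lambda_y$.

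Let $R_\omega(z)=\sqrt\omega R(\sqrt\omega z)$ and $s_0=(1,0)^{\rm T}$. Without SOC, the Hessian at $R_\omega s_0$ is the direct sum of $L_+=-\Delta+\omega-3R_\omega^2$ and three copies of $L_-=-\Delta+\omega-R_\omega^2$. It is known [18] that $L_+$ has one negative eigenvalue and kernel spanned by $\partial_{1,2}R_\omega$, while $L_-\ge0$ has kernel spanned by $R_\omega$. The Hessian thus has one negative direction and the five-dimensional kernel

$$
Z={\rm span}\{\partial_lR_\omega s_0,\ \iota_aR_\omega s_0\}.
$$

*Choice of gauge.* Let $\gamma(\rho)$ be a smooth compactly supported cutoff, equal to 1 for $|\rho|\le1$. Let $g_X(\rho)\in{\rm SU}(2)$ be the parallel transport for $\nabla-i\mathbf A$ along the segment from $X$ to $X+\gamma(\rho)\rho$. The transformed field

$$
\mathbf A^X(\rho)=g_X^{-1}\mathbf A(X+\rho)g_X+ig_X^{-1}\nabla g_X
$$

is bounded with all its derivatives in $X$ and $\rho$. It satisfies $\rho\cdot\mathbf A^X=0$ for $|\rho|\le1$. Taylor's formula then gives

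$$
\mathbf A^X=\tfrac12F(X)\,(-\rho_2,\rho_1)+O(|\rho|^2),\qquad \nabla\cdot\mathbf A^X=O(|\rho|).
$$

The unitary map $(\mathcal G_Xv)(z)=g_X(\epsilon z-X)\,v(z-X/\epsilon)$ commutes with $\mathfrak G$. It transforms $K$ into $-\Delta+1+V_X$, where

$$
V_X=2i\,\mathbf a\cdot\nabla+i(\nabla\cdot\mathbf a)+\mathbf a^2,\qquad \mathbf a(z)=\epsilon\mathbf A^X(\epsilon z).
$$

Since $\mathbf a\cdot\nabla R_\omega=0$ for $|z|\le1/\epsilon$, we have

$$
\|V_X\|_{H^1\to L^2}=O(\epsilon),\qquad \|V_XR_\omega s_0\|=O(\epsilon^3), \tag{7}
$$

$$
\langle R_\omega s_0,V_XR_\omega s_0\rangle=\int R_\omega^2|\mathbf as_0|^2=\frac{I\epsilon^4}{4\omega}b(X)+O(\epsilon^6). \tag{8}
$$

In (8), the first two terms of $V_X$ contribute no real part, and the term of order $\epsilon^5$ is odd in $z$. Both estimates also hold after differentiation in $X$ and $\omega$.

*Reduction.* We use the Lyapunov–Schmidt method, as in [10, 19]. The unperturbed Hessian is invertible on $Z^\perp$. By (7), the implicit function theorem gives $w\in H^2\cap Z^\perp$ such that

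$$
u_{X,\omega}=\mathcal G_X(R_\omega s_0+w)\quad\text{satisfies}\quad S_\omega'(u_{X,\omega})\in\mathcal G_XZ. \tag{9}
$$

The function $w$ and its first two derivatives in $(X,\omega)$ are $O(\epsilon^3)$ in $H^2$. Its contribution to the action is therefore $O(\epsilon^6)$. With a remainder controlled in $C^2$,

$$
\Phi(X,\omega)\equiv S_\omega(u_{X,\omega})=\omega U_T+\frac{I\epsilon^4}{8\omega}b(X)+O(\epsilon^6). \tag{10}
$$

By (2), $\Phi$ has a minimum $X(\omega)$ within $O(\epsilon^2)$ of each site of $\Lambda$. Its Hessian in $X$ there is at least $c\epsilon^4$, and $dX/d\omega=O(\epsilon^2)$.

Let $u=u_{X(\omega),\omega}$. The residual $S'_\omega(u)$ is orthogonal to $\iota_au$ by symmetry. Because $X(\omega)$ is critical, it is also orthogonal to

$$
v_l=\epsilon\,\partial_{X_l}u_{X,\omega}=-\mathcal G_X\partial_lR_\omega s_0+O(\epsilon).
$$

These five vectors are close to a basis of $\mathcal G_XZ$. Hence (9) gives $S'_\omega(u)=0$.

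*Norm and slope.* Along this family, $d\Phi/d\omega=\frac12\|u\|^2$. Now set $\omega=1$, and let $\eta$ be the component of $du/d\omega$ orthogonal to the $\iota_au$. Differentiating (10) and the stationary equation gives

$$
\tfrac12\|u\|^2=U_T-\tfrac12I\alpha^4\epsilon^4+O(\epsilon^6), \tag{11}
$$

$$
L\eta=-u,\qquad \nu\equiv\langle\eta,u\rangle=I\alpha^4\epsilon^4+O(\epsilon^6)>0. \tag{12}
$$

The last inequality is the Vakhitov–Kolokolov condition [20]. By construction $\|\eta\|\le C$. Also $\|\eta\|\ge c$, because $\|u\|^2=-\langle\eta,Lu\rangle$.

*The Hessian.* Differentiating (9) at the minimum gives $Lv_l\in\mathcal G_XZ$ and $\langle v_l,Lv_m\rangle=\epsilon^2\partial_l\partial_m\Phi$. The form of $L$ is therefore block diagonal on

$$
{\rm span}\{\iota_au\}\oplus{\rm span}\{v_l\}\oplus\mathcal G_XZ^\perp .
$$

It vanishes on the first block and is at least $c\epsilon^6$ on the second. On the third it is an $O(\epsilon)$ perturbation of the unperturbed Hessian, and so is coercive on a hyperplane. Thus

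$$
\langle v,Lv\rangle\ge c\epsilon^6\|v\|_{H^1}^2\quad\text{on a subspace of codimension }4. \tag{13}
$$

Moreover $\langle u,Lu\rangle=-2\int|u|^4\le-c$. By the min–max principle, $\ker L={\rm span}\{\iota_au\}$, and $\|L^{-1}\|\le C\epsilon^{-6}$ on its orthogonal complement.

### 4.3. Construction of the complexes

Let $u_j^0$ be the soliton just constructed at $\mathbf r_j$, and $L_j^0$ its Hessian. Its centre is $\xi_j=\mathbf r_j/\epsilon+O(\epsilon)$. Define

$$
d_j=|z-\xi_j|,\qquad \|f\|_j=\sup_ze^{\kappa d_j}|f(z)|,\qquad \kappa=3/4 .
$$

The symbol $\delta$ denotes any bound of the form $Ce^{-c/\epsilon}$, so it absorbs powers of $1/\epsilon$. As for discrete breathers [21], supremum norms will make the construction uniform in $N$.

*Decay.* The diamagnetic inequality for matrix gauge fields [22] states that

$$
|K^{-1}f|\le G*|f|, \tag{14}
$$

where $G$ is the Green function of $1-\Delta$. Hence $K^{-1}$ is bounded in $\|\cdot\|_j$.

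Suppose $v\in H^2$ solves $Kv=\mathcal Mv+f$, with a matrix $|\mathcal M(z)|\le3|u_j^0|^2$. Outside a large fixed disc about $\xi_j$, the matrix $\mathcal M$ is small, and that part can be inverted by a Neumann series. Inside the disc we use $\|v\|_\infty\le C(\|v\|+\|f\|)$. This gives $\|v\|_j\le C(\|v\|+\|f\|_j)$. Consequently $u_j^0$ and its function $\eta$ are bounded in $\|\cdot\|_j$, and

$$
\|(L_j^0)^{-1}P_jf\|_j\le C\epsilon^{-6}\|f\|_j, \tag{15}
$$

where $P_j$ is the orthogonal projection onto $(\ker L_j^0)^\perp$.

We shall repeatedly use the following *overlap estimate*. If $|f_j|$ and $|f_j'|$ are at most $e^{-\kappa d_j/2}$, then $|\langle f_j,f_k'\rangle|\le Ce^{-\kappa|\xi_j-\xi_k|/4}$. The off-diagonal row and column sums of this matrix are $O(\delta)$. Its off-diagonal part therefore has norm $O(\delta)$ in both $\ell^2$ and $\ell^\infty$, for every pattern.

*Gluing.* For $\mathbf q=(q_1,\dots,q_N)\in\mathfrak G^N$, put

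$$
u_j=q_ju_j^0,\qquad \phi_j=q_j(u_j^0+w_j),\qquad u(\mathbf q)=\sum_j\phi_j .
$$

Let $f_j$ be the restriction of $\mathcal N(\sum\phi_k)-\sum\mathcal N(\phi_k)$ to the Voronoi cell of $\xi_j$. Each cubic term in $f_j$ contains a factor $\phi_k$ with $k\ne j$. In that cell, $d_k\ge\max(d_j,|\xi_j-\xi_k|/2)$, so

$$
\sum_{k\ne j}e^{-\kappa d_k}\le\delta,\qquad \Big(\sum_ke^{-\kappa d_k}\Big)^2\le Ce^{-\kappa d_j}.
$$

Thus $(\phi_j)\mapsto(f_j)$ is a cubic map of norm $O(\delta)$ with respect to $\max_j\|\cdot\|_j$. Consider the system

$$
w_j=(L_j^0)^{-1}P_j\left[\mathcal N(u_j^0+w_j)-\mathcal N(u_j^0)-\mathcal N'(u_j^0)w_j+q_j^{-1}f_j\right]. \tag{16}
$$

By (15), its right side is a contraction in the ball $\max_j\|w_j\|_j\le\epsilon^7$. The solution is smooth in $\mathbf q$, also as an element of $H^2$, and $\|w_j\|_j\le\delta$.

Let $\partial_\zeta$ be the derivative along the rotations of the $q_j$ generated by $\sum_a\zeta_{ja}\iota_a$. Since $\mathbf q$ enters (16) only through the last term, $\|\partial_\zeta w_j\|_j\le\delta|\zeta|_\infty$. The overlap estimate gives

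$$
\langle\iota_au_j,\partial_\zeta u\rangle=\|u_j\|^2\zeta_{ja}+O(\delta)|\zeta|_\infty . \tag{17}
$$

Applying $q_jL_j^0$ to (16) and summing over $j$ gives

$$
S'(u(\mathbf q))\in\mathcal Z\equiv{\rm span}\{\iota_au_j\}. \tag{18}
$$

*Selection of the spinors.* Choose $\mathbf q$ to **maximize** $\Theta(\mathbf q)=S(u(\mathbf q))$ on the compact group $\mathfrak G^N$. This function is the analogue of the effective Hamiltonian of relative phases in [13].

At the maximum, $S'(u)$ is orthogonal to all $\partial_\zeta u$. The pairing (17) is nondegenerate, so (18) implies $S'(u)=0$. We have obtained an exact complex. Formulas (5) follow from (9), (11) and the overlap estimate.

### 4.4. Stability of the complexes

From now on $L$ is the Hessian of the complex, while $L_j,\eta_j,\nu_j$ refer to $u_j$. If $\|f\|_j\le C$, then

$$
|(L-L_j)f|\le\delta e^{-\kappa d_j/2}. \tag{19}
$$

We shall split the perturbations into two invariant subspaces, on each of which the energy $\langle v,Lv\rangle$ has one sign. This is an argument of Krein type [23].

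*Step 1: $L\le0$ on some subspace $Y$ of dimension $4N$.* By (17), the vectors $\partial_\zeta u$ span a space $Y_0$ of dimension $3N$ that meets $\mathcal Z^\perp$ only at zero. Because $\mathbf q$ is a maximum, $L\le0$ on $Y_0$. Differentiating (18) there gives $LY_0\subset\mathcal Z$.

Now project $\sum\beta_ju_j$, with real $\beta_j$, onto $\mathcal Z^\perp$. By (19) and the overlap estimate, the resulting vector has energy

$$
-2\sum_j\beta_j^2\int|u_j|^4+O(\delta)|\beta|^2,
$$

which is negative for $\beta\neq0$. These vectors are $L$-orthogonal to $Y_0$. Together with $Y_0$ they span $Y$.

*Step 2: $L$ is positive on a subspace $\mathcal P$ of codimension at most $4N$.* Let $B_j$ be the square root of the nonnegative matrix $\mathcal N'(u_j)$, and let $T_j=K^{-1/2}B_j$. Then $K^{-1/2}L_jK^{-1/2}=1-T_jT_j^\dagger$. By (13), the compact operator $T_j^\dagger T_j$ has at most four eigenvalues above $1-c\epsilon^6$.

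Let $T=(T_1,\dots,T_N)$ act from $(L^2)^N$ to $L^2$. By (14), the off-diagonal blocks $B_jK^{-1}B_k$ of $T^\dagger T$ have norms at most $Ce^{-\kappa|\xi_j-\xi_k|}$. Together they have norm $O(\delta)$. Hence $T^\dagger T$, and therefore $TT^\dagger$, has at most $4N$ eigenvalues above $1-c\epsilon^6/2$.

Since $K^{-1/2}LK^{-1/2}=1-TT^\dagger+O(\delta)$, there is a subspace $\mathcal P\subset H^1$ of codimension at most $4N$ with

$$
\langle p,Lp\rangle\ge c\epsilon^6\|p\|^2,\qquad p\in\mathcal P. \tag{20}
$$

*Step 3: an almost invariant splitting.* Let $\mathcal A=-iL$ and $\Omega(v,v')=\langle iv,v'\rangle$, so that $\Omega(\mathcal Av,v')=\langle Lv,v'\rangle$. Define

$$
E_0={\rm span}\{\eta_j,\iota_au_j\},\qquad E_1=(iE_0)^\perp .
$$

The Gram matrix of these $4N$ vectors is bounded above and below. At one site, the only nonzero pairings are, up to antisymmetry,

$$
\Omega(\eta_j,iu_j)=\nu_j,\qquad \Omega(\mathcal Tu_j,i\mathcal Tu_j)=\|u_j\|^2 .
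$$

By (12) and the overlap estimate, $L^2=E_0\oplus E_1$, with projections of norm $O(\epsilon^{-4})$.

Define $\mathcal A_0$ on $E_0$ by $\eta_j\mapsto iu_j$ and $\iota_au_j\mapsto0$. It is bounded and $\mathcal A_0^2=0$. By (12) and (19), $\mathcal A=\mathcal A_0+O(\delta)$ on $E_0$. If $e\in E_0$ has coefficients $\beta_j$ along $\eta_j$, its energy is $-\sum\nu_j\beta_j^2+O(\delta)\|e\|^2$. Hence, for $e\in E_0$ and $v\in E_1$,

$$
\langle e,Le\rangle\le\delta\|e\|^2,\qquad |\langle v,Le\rangle|\le\delta\|v\|\|e\|. \tag{21}
$$

Comparison with (20) shows that $E_0\cap\mathcal P=\{0\}$, so $H^1=E_0\oplus\mathcal P$. For $v\in E_1\cap H^1$, choose $e\in E_0$ with $p=v+e\in\mathcal P$. Then $\|v\|+\|e\|\le C\epsilon^{-4}\|p\|$, and (20) and (21) give

$$
\langle v,Lv\rangle\ge c\epsilon^{14}\|v\|^2 . \tag{22}
$$

Since $L\ge K-C$, this form is also coercive in $H^1$.

*Step 4: an exactly invariant splitting.* Write $\mathcal A$ in blocks $\mathcal A_{mn}:E_n\to E_m$. Step 3 shows that $\mathcal A_{00}-\mathcal A_0$ and $\mathcal A_{10}$ are $O(\delta)$. So is $\mathcal A_{01}$, by (21) and the identity $\Omega(\mathcal Av,e)=\langle v,Le\rangle$.

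For $f\in E_1$, inequality (22) and the Lax–Milgram lemma provide $v\in E_1\cap H^2$ with $Lv-if\in iE_0$. This means $\mathcal A_{11}v=f$, so $\|\mathcal A_{11}^{-1}\|\le C\epsilon^{-14}$.

The graph $E=\{e+\Gamma e:e\in E_0\}$ of a map $\Gamma:E_0\to E_1$ is invariant under $\mathcal A$ if

$$
\Gamma-\mathcal A_{11}^{-1}\Gamma\mathcal A_0=\mathcal A_{11}^{-1}\left[\Gamma(\mathcal A_{00}-\mathcal A_0)+\Gamma\mathcal A_{01}\Gamma-\mathcal A_{10}\right].
$$

The map $\Gamma\mapsto\mathcal A_{11}^{-1}\Gamma\mathcal A_0$ has square zero, so the left side has an inverse of norm $O(\epsilon^{-14})$. All coefficients on the right are $O(\delta)$. The contraction principle gives a solution $\Gamma=O(\delta)$ with range in $H^2$.

Let $E'=(iE)^\perp$. Again $L^2=E\oplus E'$, with projections of norm $O(\epsilon^{-4})$. Since $LE\subset iE$, the two subspaces are exactly $L$-orthogonal. Also $\mathcal A(e+\Gamma e)=\mathcal A_0e+O(\delta)\|e\|$. Thus (21) holds for $E$ and $E'$, and the argument of step 3 proves (22) on $E'$.

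*Step 5: the sign on $E$.* By (22), $Y\cap E'=\{0\}$. Since $\dim Y=\dim E=4N$, the projection of $Y$ along $E'$ is all of $E$. For each $e\in E$ there is thus $v'\in E'$ with $e+v'\in Y$, and

$$
\langle e,Le\rangle=\langle e+v',L(e+v')\rangle-\langle v',Lv'\rangle\le0 .
$$

The flow (6) conserves $\Omega$ and the energy. It preserves $E$, and hence $E'$. For a solution $v=e+v'$, the quantity

$$
\langle v',Lv'\rangle-\langle e,Le\rangle
$$

is therefore conserved, and both of its terms are nonnegative.

The first term bounds $v'$ in $H^1$. If $e\in E$ has zero energy, semidefiniteness makes it $L$-orthogonal to $E$ as well as to $E'$, so $Le=0$. As $E$ is finite-dimensional, the second term bounds $e$ modulo $\ker L$. Then $\partial_{t'}e=-iLe$ is bounded, and $e$ grows at most linearly.

A group with at most linear growth in both time directions has a generator with purely imaginary spectrum. Every smallness condition on $\epsilon$ used above was independent of the pattern. This proves the theorem. ∎

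### 4.5. Mutual orientation of the spinors

Now fix a pattern with $N\ge2$, and allow constants to depend on it. Let $\ell$ be the smallest distance between its sites, and call pairs at that distance *bonds*. Let $W_{jk}\in{\rm SU}(2)$ be the parallel transport along the segment from $\mathbf r_k$ to $\mathbf r_j$.

**Proposition 3.** *As $\mu\to-\infty$, the spinors $s_j=q_js_0$ of the stable complex minimize*

$$
\mathcal W=\sum_{\rm bonds}{\rm Re}\,\big(s_j^\dagger W_{jk}s_k\big)
$$

*over unit spinors, up to an error $o(1)$ in $\mathcal W$.*

*Proof.* Let $D=\ell/\epsilon$. Each term of $f_j$ contains two distinct indices, so $\|f_j\|_j\le Ce^{-\kappa D}$. Hence $w_j$ and $S'(\sum u_j)$ are $O(\epsilon^{-6}e^{-\kappa D})$. Expanding the action and using $Ku_j=\mathcal N(u_j)$, we get

$$
\Theta=\sum_jS(u_j^0)-\sum_{j<k}\langle\mathcal N(u_j),u_k\rangle+O(e^{-5D/4}). \tag{23}
$$

The omitted quartic terms are this small because each splits into two pairs of distinct indices.

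To find the tails, put $\hat u_k=\mathcal G_{\epsilon\xi_k}Rs_k$, with the cutoff $\gamma$ now equal to 1 up to radius $1+3\ell$. Then $\|u_k-\hat u_k\|_\infty=O(\epsilon^3)$. With $R$ evaluated at distance $d_k$,

$$
|K(u_k-\hat u_k)|\le C\left(\epsilon^3e^{-3d_k/2}+\epsilon^2R+\epsilon R\,\mathbf 1_{d_k>3D}\right).
$$

Both $R$ and $G$ decay as $|z|^{-1/2}e^{-|z|}$, so $G*e^{-3|z|/2}\le CR$ and $G*R\le C(1+|z|)R$. By (14), $|u_k-\hat u_k|\le C\epsilon R$ for $d_k\le2D$. Also $|u_k|\le G*|u_k|^3\le CR$ everywhere.

For a bond, it follows that $u_k=R(d_k)[W_{jk}s_k+O(\epsilon)]$ at bounded distance from $\xi_j$. Dominated convergence in (23) gives

$$
\Theta={\rm const}-J\,[\mathcal W+o(1)],\qquad J=\int R^3(z)\,R\big(z-(D,0)\big)\,d^2z\asymp D^{-1/2}e^{-D},
$$

uniformly in $\mathbf q$. Pairs that are not bonds contribute $o(J)$. Since $\mathbf q$ maximizes $\Theta$, the claim follows. ∎

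If the bonds form no loop, as for dipoles and chains, then $s_j+W_{jk}s_k\to0$ on every bond. This is the gauge-covariant form of the out-of-phase rule of [9]. On a square, all four conditions can hold only if the transport around the square is the identity. Otherwise the stable quadrupole is frustrated. The theorem covers both cases.

## 5. Conclusions

We have shown that periodic helicoidal SOC of any strength supports a linearly stable complex on every finite subset of $\Lambda$, for all $\mu$ below one common value $\mu_*$. This includes quadrupoles outside the range of $\alpha$ found in [9], complexes with arbitrarily large norm, and solitons at saddles of the modulation phase. We have also determined the band edge exactly and excluded a norm threshold for all non-exceptional $\alpha$.

The theorem concerns narrow solitons and does not give a numerical value of $\mu_*$. It does not say whether these branches connect to those computed at moderate $\mu$ in [9]. Nonlinear stability of the complexes over unlimited times remains open, as does the existence of a norm threshold at the exceptional SOC strengths.
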